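# Computing logical error rates under circuit-level non-Pauli noise in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a classical algorithm that samples the full measurement record of a CSS error-correction circuit under coherent $Z$ rotations, amplitude damping and Pauli noise. For detectors of bounded size and a bounded number of logical observables, its running time is polynomial in the circuit size and in the inverse total variation error. It needs one explicit condition: the coherence collected by each detector must be below one. Pauli noise is unrestricted, so the algorithm can run at and above threshold. For the rotated surface code at the circuit level, with damping $\gamma$ and rotation angle $\theta$, it suffices that $\gamma+|\sin\theta|<1/35$, at every distance. We then prove that the circuit-level threshold of this code against coherent rotations is at least $\sin^2(\theta/2)=1.64\times10^{-4}$ under maximum-likelihood decoding. With perfect measurements, the same argument improves the explicit bound of Tamiya and Koashi by a factor above 400.

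## I. Introduction

An error threshold tells a hardware designer how much noise is affordable. It is usually computed by stabilizer simulation with Pauli noise. Real qubits also over-rotate and relax, and replacing these processes by their Pauli twirl can change the answer.

Tuloup and Ayral [1] quantified this effect with their Pauli Frame Sparse Representation (PFSR). For the rotated surface code with a rotation $e^{-i\theta Z/2}$ after each gate, they estimated a threshold $p=\sin^2(\theta/2)\approx9\times10^{-4}$, against $3.4\times10^{-3}$ for the twirl. The PFSR stores exponentially many basis states, about $2^{d/2}$ at distance $d$ even for phenomenological noise. At the circuit level it uses a sequential schedule and a truncation whose error is tested only empirically. The reported data end at $d=9$.

Other methods have related limits. Free fermions are exact and efficient, but do not cover coherent noise inside the extraction circuit [2,3]. Quasiprobability sampling has exponentially growing variance [4]. The positive Clifford decomposition of relaxation needs $T_2\le T_1$, which excludes pure damping [5]. Tensor networks [6] and fast simulators based on low-order expansions or Pauli frames [7–9] are useful in practice, but we know of no proof that they reach arbitrary accuracy in polynomial time at fixed noise strength. Zero-freeness methods approximate a single amplitude of a commuting circuit [10], which does not give samples.

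Proofs that a coherent threshold exists are recent. Tamiya and Koashi [11] and Han et al. [12] assume perfect syndrome measurements, and both name the circuit level as a next step. Coherent circuit faults are treated in other settings in [13]. We know of no explicit value for the standard surface-code circuit.

In this work, we replace the exponential cost and uncontrolled truncation of [1] by a polynomial cost and a proved error bound, in an explicit range of noise (Theorem 1). We also bound the logical error rate at all distances (Theorem 2).

Several ingredients are borrowed. The outer loop is the gate-by-gate sampler of Bravyi, Gosset and Liu [14]. Recovering a ratio of partition functions from linear relations on a coupling tree is Moitra's idea [15], developed for positive weights. The way we follow disagreements comes from random currents [16] and from cluster counting for sparse codes [17]. Theorem 2 extends the path bound of Dennis et al. [18], using products of amplitudes as in [11] and summing over distant faults before taking norms as in [12]. The main new step is a least-squares procedure for complex amplitudes. Its error is controlled on average over outcomes, even when individual amplitudes vanish by interference.

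Section II sets up the representation, and Sec. III develops the algorithm. Section IV treats the surface code, and Sec. V concludes. The longer proofs are in the appendices. We report no numerical experiments. The cultivation part of [1], since treated exactly in [19], is not considered.

## II. Detector amplitude representation

### A. Circuits and noise channels

A CSS circuit prepares qubits in $|0\rangle$ or $|+\rangle$, applies CNOT gates, and measures each qubit in the $Z$ or $X$ basis. A reset ancilla counts as a new qubit. Hadamard gates next to a preparation or a measurement are absorbed into it. Let $N$ be the size of the noisy circuit.

Some parities of the $X$ outcomes are deterministic without noise. We fix a basis of these parities, made of a set $V$ of *detectors* and $\kappa$ *observables*. The $Z$ outcomes are sampled too, but they enter none of our conditions.

We allow two kinds of noise. The first consists of stochastic Pauli faults and classical readout errors, with any efficiently samplable law. The second consists of channels at locations $j=1,\dots,n$, numbered in time order. Each has a bounded number of Kraus operators

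$$
K_{j,k}=F_{j,k}\left(c^0_{j,k}I+c^1_{j,k}G_j\right),\tag{1}
$$

where $F_{j,k}$ is a possibly empty product of $X$ operators and $G_j\ne I$ is a product of $Z$ operators. Trace preservation reads

$$
\sum_k|c^0_{j,k}\pm c^1_{j,k}|^2=1,\qquad\text{hence}\qquad\sum_k\left(|c^0_{j,k}|^2+|c^1_{j,k}|^2\right)=1.\tag{2}
$$

The *coherence* of location $j$ is

$$
\beta_j=2\sum_k|c^0_{j,k}c^1_{j,k}|.\tag{3}
$$

*Example.* A rotation $e^{-i\theta G/2}$, including $ZZ$ crosstalk, has $\beta=|\sin\theta|$. Amplitude damping has

$$
K_0=\tfrac{1+\sqrt{1-\gamma}}2I+\tfrac{1-\sqrt{1-\gamma}}2Z,\qquad K_1=\tfrac{\sqrt\gamma}2X(I-Z),
$$

so $\beta=\gamma$. For a $Z$ rotation followed by damping, the identity $4c^0c^1=(c^0+c^1)^2-(c^0-c^1)^2$ gives

$$
\beta=\tfrac12\left|e^{-i\theta}-(1-\gamma)e^{i\theta}\right|+\tfrac\gamma2\le\gamma+|\sin\theta|.\tag{4}
$$

### B. Amplitudes of the detectors

Let $b_j\in\mathbb F_2^V$ and $o_j\in\mathbb F_2^\kappa$ record the detectors and observables flipped by the fault $G_j$. Write $j\sim v$ if $G_j$ flips detector $v$. For $E\in\{0,1\}^n$, put $\partial E=\sum_jE_jb_j$ and $o(E)=\sum_jE_jo_j$.

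For Kraus labels $k=(k_1,\dots,k_n)$, define

$$
\psi(s,\ell,k)=\sum_{E:\ \partial E=s,\ o(E)=\ell}\ \prod_ja_j(E_j),\qquad a_j(0)=c^0_{j,k_j},\quad a_j(1)=\varepsilon_jc^1_{j,k_j}.\tag{5}
$$

The signs $\varepsilon_j=\pm1$ are specified by the following lemma.

**Lemma 1.** The measurement record can be generated exactly in three steps.

1. Draw the Pauli faults and a uniform bit string $w_0$.
2. Draw $(s,\ell,k)$ with probability $|\psi(s,\ell,k)|^2$. Each $\varepsilon_j$ is an efficiently computable function of step 1 and of $k_1,\dots,k_{j-1}$.
3. Produce the outcomes by randomized linear algebra over $\mathbb F_2$, and apply the readout errors.

Before readout errors, the detectors and observables equal $(s,\ell)$ plus the flips caused by the Pauli faults.

The proof is in Appendix A. For rotations, Eq. (5) is the known link between commuting circuits and complex Ising models [20], used for syndrome distributions in [21].

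*Example.* If $m$ rotations with equal signs flip the same parities, Eq. (5) flips them with probability $\sin^2(m\theta/2)\approx m^2p$. The twirl gives about $mp$.

### C. Summary of the representation

Only step 2 is nontrivial. Its difficulty will be governed by

$$
\Delta=\max_v\#\{j:j\sim v\},\qquad\lambda=\max_v\Big(\sum_{j\sim v}\beta_j-\min_{j\sim v}\beta_j\Big),\tag{6}
$$

where detectors flipped by no location are ignored. Pauli faults contribute to neither quantity.

Running times below count exact arithmetic operations, including square roots and comparisons, and draws from explicit finite distributions.

## III. Simulations using the detector amplitude representation

An observable may be flipped by many locations, so we first remove it by a Fourier transform. For $\zeta\in\mathbb F_2^\kappa$, let

$$
\psi^\zeta(s,k)=\sum_\ell(-1)^{\zeta\cdot\ell}\psi(s,\ell,k).
$$

This has the form (5) without the constraint on $o(E)$, and with $\varepsilon_j$ multiplied by $(-1)^{\zeta\cdot o_j}$. Until Sec. III D, we fix $\zeta$ and absorb it into the signs.

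### A. Action of a noise channel

Let $\psi_j(s,k_{\le j})$ be the amplitude built from the first $j$ locations. Then $\psi_0(s)=\mathbf 1[s=0]$ and $\psi_n=\psi^\zeta$. We have $\psi_j=U_j\psi_{j-1}$, where

$$
(U_jf)(s,k_{\le j})=a_j(0)f(s,k_{<j})+a_j(1)f(s+b_j,k_{<j}).\tag{7}
$$

For fixed $k_{<j}$, this map acts separately on each *block* $\{s,s+b_j\}$. It is an isometry on each block by Eq. (2), as one sees in the eigenbasis of the shift $s\mapsto s+b_j$. In particular $\|\psi_j\|=1$.

To sample step $j$, it suffices to know the direction of $\psi_{j-1}$ on one block. We now compute a unit vector $u$ that approximates this direction. If $b_j=0$, the block is a single point and we take $u=1$.

### B. Local reconstruction on a block

Fix $j$ with $b_j\ne0$, the labels $k_{<j}$, and a block with lexicographically first element $s$. For $\Lambda\subseteq\{1,\dots,j-1\}$, let

$$
Y_\Lambda(y)=\sum_{E:\ \partial E=y}\ \prod_{i<j,\ i\notin\Lambda}a_i(E_i),
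$$

where $E$ ranges over bit strings on the locations $i<j$ outside $\Lambda$. Thus $Y_\emptyset=\psi_{j-1}$. These numbers are hard to compute, but they obey two simple relations:

$$
Y_\Lambda(y)=a_i(0)Y_{\Lambda\cup\{i\}}(y)+a_i(1)Y_{\Lambda\cup\{i\}}(y+b_i)\quad\text{for }i<j,\ i\notin\Lambda,\tag{8}
$$

$$
Y_\Lambda(y)=0\quad\text{if }y_v=1\text{ and every }i<j\text{ with }i\sim v\text{ lies in }\Lambda.\tag{9}
$$

*Exploration tree.* Fix an integer $r\ge1$ and an order on $V$. Each node carries a triple $(\Lambda,y,y')$ and a weight $\omega$. The root carries $(\emptyset,s,s+b_j)$ and $\omega=1$. At each node, apply the first rule that fits.

1. If $y=y'$, the node is a *matched* leaf.
2. If $r$ disagreements have occurred on the path from the root, the node is a *deep* leaf.
3. Let $v$ be the first detector with $y_v\ne y'_v$. If every $i<j$ with $i\sim v$ lies in $\Lambda$, the node is a *blocked* leaf.
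4. Otherwise, query the first such $i$ outside $\Lambda$. For each $\sigma,\sigma'\in\{0,1\}$, create a child $(\Lambda\cup\{i\},\,y+\sigma b_i,\,y'+\sigma'b_i)$ of weight $\omega\,a_i(\sigma)a_i(\sigma')$. This step is a *disagreement* if $\sigma\ne\sigma'$.

The detector $v$ changes only at a disagreement. The tree therefore has depth at most $\Delta r$, and at most $4^{\Delta r+1}$ nodes.

*Least-squares problem.* Introduce one complex unknown $\tilde Y_\Lambda(y)$ for each pair $(\Lambda,y)$ or $(\Lambda,y')$ in the tree. Impose Eq. (8) for both entries of every internal node. At every blocked leaf, impose Eq. (9) for the entry whose $v$-th bit is 1. Under these constraints, minimize

$$
Q(\tilde Y)=\sum_{\text{deep leaves}}|\omega|\left(|\tilde Y_\Lambda(y)|^2+|\tilde Y_\Lambda(y')|^2\right)\tag{10}
$$

subject to $u=(\tilde Y_\emptyset(s),\tilde Y_\emptyset(s+b_j))$ having norm one.

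Eliminating the other unknowns leaves a positive semidefinite Hermitian form on a subspace of $\mathbb C^2$, and $u$ is a lowest eigenvector. Ties are broken by a fixed rule. If the subspace is zero, take $u=(1,0)$.

Let $\Pi_j$ be the orthogonal projector that acts as $uu^\dagger$ on every block, for every $k_{<j}$.

**Lemma 2.** Each vector $u$ can be computed in time $2^{O(\Delta r)}\mathrm{poly}(N)$, and

$$
\|(1-\Pi_j)\psi_{j-1}\|^2\le2\lambda^r.\tag{11}
$$

The time bound follows from the size of the tree. The error bound is proved in Appendix B. The idea is that two solutions of the constraints are proportional at the root, up to a contribution from the deep leaves.

### C. Sampling and amplitude estimation

*Forward pass.* Start from $s=0$. At step $j$, compute $u$ on the block containing the current $s$. Draw the new pair $(s,k_j)$ with probabilities $|(U_ju)(s,k_j)|^2$. Let $\nu_j$ be the law of $(s,k_{\le j})$ after step $j$.

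*Backward pass.* Given $(s,k_{\le j})$, compute $u$ on the block of $s$. Draw $x$ in this block with probability $|u(x)|^2$, and set

$$
\hat\psi_j(s,k_{\le j})=(U_ju)(s,k_j)\,\frac{\hat\psi_{j-1}(x,k_{<j})}{u(x)}.\tag{12}
$$

The recursive call uses fresh randomness, and $\hat\psi_0=\psi_0$.

Each pass solves at most $n$ least-squares problems.

**Lemma 3.** Put $\eta=n\sqrt{2\lambda^r}$. Then

$$
d_{\rm TV}(\nu_n,|\psi_n|^2)\le2\eta,\qquad\sum_{s,k}\mathbb E|\hat\psi_n-\psi_n|^2\le2\eta,\qquad\sum_{s,k}\mathbb E|\hat\psi_n|^2\le1.\tag{13}
$$

*Proof.* Let $\phi_j=\mathbb E\hat\psi_j$. Averaging Eq. (12) gives $\phi_j=U_j\Pi_j\phi_{j-1}$. Hence

$$
\|\phi_j-\psi_j\|\le\|\phi_{j-1}-\psi_{j-1}\|+\|(1-\Pi_j)\psi_{j-1}\|.
$$

Lemma 2 yields $\|\phi_n-\psi_n\|\le\eta$.

Taking second moments in Eq. (12) gives

$$
\mathbb E|\hat\psi_j(s,k_{\le j})|^2\le|(U_ju)(s,k_j)|^2\sum_{x\in\text{block}}\mathbb E|\hat\psi_{j-1}(x,k_{<j})|^2.
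$$

The laws $\nu_j$ satisfy the same recursion with equality. Therefore $|\phi_n|^2\le\mathbb E|\hat\psi_n|^2\le\nu_n$ pointwise, which proves the third bound. The second follows from

$$
\sum\mathbb E|\hat\psi_n-\psi_n|^2\le2-2\,\mathrm{Re}\langle\psi_n,\phi_n\rangle\le2\eta.
$$

For the first,

$$
\sum(|\psi_n|^2-\nu_n)_+\le\sum(|\psi_n|^2-|\phi_n|^2)_+\le\|\psi_n-\phi_n\|\,(\|\psi_n\|+\|\phi_n\|)\le2\eta.\qquad\square
$$

### D. Logical observables

Let $A(s,k)$ be the vector with entries $\psi(s,\ell,k)$, indexed by $\ell$. By Parseval's identity, the marginal law of $(s,k)$ is

$$
\|A(s,k)\|^2=2^{-\kappa}\sum_\zeta|\psi^\zeta(s,k)|^2.
$$

A forward pass with a uniform $\zeta$ thus samples $(s,k)$ with error at most $2\eta$.

Next, run one backward pass for every $\zeta$, and form

$$
\hat A_\ell=2^{-\kappa}\sum_\zeta(-1)^{\zeta\cdot\ell}\hat\psi^\zeta(s,k).
$$

Equation (13) gives

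$$
\sum_{s,k}\mathbb E\|\hat A-A\|^2\le2\eta,\qquad\sum_{s,k}\mathbb E\|\hat A\|^2\le1.\tag{14}
$$

Draw $\ell$ with probability proportional to $|\hat A_\ell|^2$, or arbitrarily if $\hat A=0$.

Two unit vectors define outcome laws whose total variation distance is at most their Euclidean distance. The conditional error on $\ell$ is therefore at most $2\|\hat A-A\|/\|A\|$. Averaged over the exact law of $(s,k)$, it is at most

$$
2\sum_{s,k}\|A\|\;\mathbb E\|\hat A-A\|\le2\sqrt{2\eta},
$$

by Cauchy–Schwarz. The total error is at most $2\eta+2\sqrt{2\eta}$.

### E. Summary of the simulation

The algorithm performs step 1 of Lemma 1, one forward pass, $2^\kappa$ backward passes, and then step 3. If $\lambda\le\lambda_0<1$, choose

$$
r=\left\lceil\frac{\ln(2048\,n^2/\delta^4)}{\ln(1/\lambda_0)}\right\rceil.
$$

Then $\eta\le\delta^2/32$, and the total error is at most $\delta$. We have proved our first result.

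**Theorem 1.** Let $0<\lambda_0<1$ and $0<\delta<1$. For every noisy circuit of Sec. II A with $\lambda\le\lambda_0$, the joint law of all measurement outcomes can be sampled within total variation distance $\delta$ in time

$$
2^{\kappa+O(\Delta)}\,\mathrm{poly}(N)\,(2n/\delta)^{O(\Delta/\ln(1/\lambda_0))}.
$$

The theorem assumes nothing about geometry, code distance or the strength of the Pauli noise. It has three immediate consequences when $\Delta$, $\kappa$ and $\lambda_0$ are fixed.

*Logical error rates.* Take any polynomial-time decoder whose logical error rate is at least $P_0$. Choosing $\delta=\epsilon P_0/2$ and averaging $O(1/(\epsilon^2P_0))$ shots estimates this rate to relative error $\epsilon$, with constant confidence. The time is $\mathrm{poly}(N,1/\epsilon,1/P_0)$. For a surface-code memory with $d$ rounds and $P_0=e^{-O(d)}$, this is $e^{O(d)}$ at fixed $\epsilon$. A state vector costs $2^{\Theta(d^2)}$.

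*Decoding.* If the noise consists of known rotations only, there are no hidden labels, and the $Z$ outcomes reveal $w_0$ (Appendix A). Output the $\ell$ that maximizes $|\hat A_\ell|$. By Eq. (14), the failure probability of this polynomial-time decoder exceeds the optimum by at most

$$
\sum_{s,\ell}\mathbb E\left||A_\ell|^2-|\hat A_\ell|^2\right|\le2\sqrt{2\eta}\le\delta.
$$

*Commuting circuits.* Apply $e^{-i\theta ZZ/2}$ to $|+\rangle$ states along the edges of a graph of maximum degree $\Delta$, and measure in the $X$ basis. The output can be sampled in polynomial time whenever $(\Delta-1)|\sin\theta|<1$.

## IV. Computing thresholds on the rotated surface code

### A. A bound on the logical error rate

Suppose that $\kappa=1$ and that every location flips at most two detectors. We now list phase flips among the $n$ channels, including those that model preparation and readout errors in the $X$ basis. The remaining Pauli faults are bit flips, which may have any law.

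Let $q_j=\sum_k|c^1_{j,k}|^2$. This is the probability that the twirl of channel $j$ applies a Pauli operator with $Z$ part $G_j$. Set

$$
\hat\beta_j=2\sqrt{q_j(1-q_j)},
$$

and define $\hat\lambda$ by Eq. (6) with $\hat\beta_j$ in place of $\beta_j$. Let $d_f$ be the smallest number of locations whose faults together flip the observable and no detector.

**Theorem 2.** If $\hat\lambda<1$, the maximum-likelihood decoder that predicts the observable from the detectors fails with probability

$$
P_{\rm fail}\le e^W-1,\qquad W=\frac{2n\,\hat\lambda^{\,d_f-1}}{1-\hat\lambda}.\tag{15}
$$

The proof is in Appendix C. Although the noise is coherent, the bound depends only on the twirled probabilities of the individual locations. It does not allow one to merge equivalent locations by adding their probabilities, which is the step that fails in the example of Sec. II B.

### B. The rotated surface code

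Consider a distance-$d$ memory experiment in the $X$ basis with $\mathrm{poly}(d)$ rounds. A detector compares two consecutive values of an $X$ check, with the usual modifications in the first and last rounds. The observable is the logical $X$ outcome.

In all the models below, $n=\mathrm{poly}(d)$ and $d_f\ge d/2$. Hence $\hat\lambda<1$ implies that $P_{\rm fail}$ decays exponentially in $d$. We write $p=\sin^2(\theta/2)$ with $0\le\theta\le\pi/2$, so that $\sin\theta=2\sqrt{p(1-p)}$.

### C. Phenomenological-level noise

Each data qubit undergoes one channel per round, so $\Delta\le4$. By Eq. (4), Theorem 1 applies whenever $\gamma+\sin\theta<1/3$, with arbitrary readout errors. This covers pure damping for $\gamma<1/3$ and pure rotations for $p\le0.0285$. Both ranges contain the thresholds estimated in [1], namely $\gamma\approx0.072$ and $p\approx0.024$. For pure rotations, free fermions already give an efficient algorithm [3].

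For rotations with readout flips of probability $p$, each detector has at most six locations. Thus $\hat\lambda\le5\sin\theta$, and the threshold is at least $p=0.0101$.

With a single perfect round of measurements, $\hat\lambda\le3\sin\theta$, and the threshold is at least $p=0.0285$. For the same code and decoder, Theorem 1 of [11] requires $\tan\theta<1/(e[6(e+1)+1])$ in our convention. This is $p\lesssim6.2\times10^{-5}$.

### D. Circuit-level noise

Each check is measured with one ancilla, in the usual Z- or N-shaped CNOT order [22]. The schedule may be parallel, or sequential as in [1]. A noise channel acts on both qubits after each CNOT, after each Hadamard gate, and once per round on each data qubit.

Appendix D shows that at most 36 of these channels flip a given detector. This number becomes 40 when preparation and readout flips are included. Theorems 1 and 2 then give the following.

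**Corollary.** For this circuit:

1. If each channel is a rotation followed by damping, with $\gamma+\sin\theta<1/35$, the complete record can be sampled within distance $\delta$ in time $\mathrm{poly}(d,1/\delta)$. Any efficiently samplable Pauli and readout noise may be added.
2. If each channel is a rotation, and preparations and readouts flip with probability $p$, the maximum-likelihood logical error rate decays exponentially in $d$ whenever $\sin\theta<1/39$.
3. If rotations are the only noise and $\sin\theta<1/35$, a decoder running in time $\mathrm{poly}(d,1/\delta)$ fails with probability at most $\delta+e^{-\Omega(d)}$.

The table collects the resulting values. Its last column is not rigorous, and [1] does not specify its decoder. Our placement of noise locations follows the description in [1], but may differ in detail from the implementation used there.

| Noise model | Polynomial-time sampling | Proved threshold | Estimate in [1] |
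|---|---|---|---|
| Phenomenological damping | $\gamma<1/3$ | – | $0.072$ |
| Phenomenological rotations | $p\le0.0285$ | $\ge0.0101$ | $0.024$ |
| Circuit-level damping | $\gamma\le0.0285$ | – | – |
| Circuit-level rotations | $p\le2.04\times10^{-4}$ | $\ge1.64\times10^{-4}$ | $9\times10^{-4}$ |

For scale, the twirl of damping at $\gamma=1/35$ flips the phase with probability about $0.0072$ per location. That is twice the twirled circuit-level threshold reported in [1]. This comparison suggests that the sampler passes well beyond the damping threshold.

## V. Conclusion

We have shown that both non-Pauli noise models of [1] can be simulated at the circuit level in polynomial time, at any distance and to any prescribed accuracy, provided $\lambda<1$. Because Pauli noise does not enter $\lambda$, one can fix a coherent or damping component in this range and scan the Pauli rate through the threshold. We have also proved an explicit circuit-level threshold against coherent rotations, within a factor of about 5.5 of the numerical estimate.

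The results have three limits. For purely coherent circuit-level noise, the proved sampling range ends below the estimated threshold, so we do not recompute the value $9\times10^{-4}$. The degree of the polynomial grows with $\Delta$ and diverges as $\lambda\to1$, so we claim no practical speedup at small distance. Finally, simultaneous coherent rotations about the $X$ and $Z$ axes are not covered.

## Appendix A: Derivation of the representation

We prove Lemma 1. There is no feedforward, so all measurements can be deferred. Let $h$ qubits start in $|+\rangle$, and expand them in computational basis states $w\in\mathbb F_2^h$. Let $n_X$ qubits be measured in the $X$ basis.

Fix the Pauli faults and the labels $k$. Every wire then carries a linear function of $w$, plus an offset determined by the earlier bit flips and operators $F_{i,k_i}$. At the end, the qubits measured in $Z$ hold $Bw+f$, and those measured in $X$ hold $Cw+f'$. The matrices $B$ and $C$ do not depend on the noise. The map $w\mapsto(Bw,Cw)$ is injective because CNOT gates are reversible.

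Let the $m$ columns of $M$ form a basis of $\ker B$. Write $w=w_0+Mz$, with $w_0$ in a fixed complement of $\ker B$. For fixed noise, the $Z$ outcomes $m_Z=Bw_0+f$ determine $w_0$.

At location $j$, the eigenvalue of $G_j$ has the form $\varepsilon_j(-1)^{z\cdot\tilde b_j}$. The vector $\tilde b_j$ is fixed. The sign $\varepsilon_j$ depends only on $w_0$, the Pauli faults and $k_{<j}$. The $Z$ parts of the Pauli faults contribute $(-1)^{z\cdot x_0}$ for some vector $x_0$, up to a sign independent of $z$.

Up to a phase, the amplitude of the outcomes $(m_X,m_Z)$ is therefore

$$
2^{-(h+n_X)/2}\sum_{z\in\mathbb F_2^m}(-1)^{z\cdot x}\prod_j\left[a_j(0)+(-1)^{z\cdot\tilde b_j}a_j(1)\right],\qquad x=(CM)^Tm_X+x_0.\tag{A1}
$$

Without noise, this vanishes unless $(CM)^Tm_X=0$, and it has constant modulus otherwise. The independent columns of $CM$ thus span the deterministic $X$ parities. We choose $M$ so that these columns are the given detectors and observables. Inserting a single fault $G_j$ then shows that $\tilde b_j=(b_j,o_j)$.

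Expanding the product in Eq. (A1) turns the sum over $z$ into $2^m\psi(x,k)$, where $x=(s,\ell)$. The joint probability of the outcomes and labels is

$$
2^{-(h-m)}\,2^{-(n_X-m)}\,|\psi(x,k)|^2.
$$

The first factor is the uniform law of $w_0$. The second is the uniform law of $m_X$ among the solutions of $(CM)^Tm_X=x+x_0$. The last is a probability law, because the maps (7), with observables treated as extra detectors, are isometries. This is the procedure of Lemma 1. $\square$

## Appendix B: Error of the local reconstruction

### 1. A summation rule

For any $\Lambda\subseteq\{1,\dots,j-1\}$ and any nonnegative functions $g_i$,

$$
\sum_{k_{<j}}\Big(\prod_{i\in\Lambda}g_i(k_i)\Big)\sum_y|Y_\Lambda(y)|^2=\prod_{i\in\Lambda}\sum_{k}g_i(k).\tag{B1}
$$

Indeed, Parseval's identity gives

$$
\sum_y|Y_\Lambda(y)|^2=\mathbb E_z\prod_{i<j,\ i\notin\Lambda}\left|a_i(0)+(-1)^{z\cdot b_i}a_i(1)\right|^2,
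$$

with $z$ uniform. Fix $z$ and sum over $k_{j-1},k_{j-2},\dots,k_1$, in this order. By Eq. (2), each factor with $i\notin\Lambda$ sums to one, whatever sign the earlier labels produce. Each factor with $i\in\Lambda$ sums to $\sum_kg_i(k)$.

The same proof applies with $j=n+1$, with observables treated as extra detectors, and after any fixed changes of the signs $\varepsilon_i$.

### 2. Error on one block

Let $Y$ be the true values and $\tilde Y$ the minimizer. At a node $(\Lambda,y,y')$, define

$$
D=Y_\Lambda(y)\tilde Y_\Lambda(y')-Y_\Lambda(y')\tilde Y_\Lambda(y).
$$

Both $Y$ and $\tilde Y$ satisfy Eq. (8). Hence $\omega D$ at an internal node equals the sum of $\omega D$ over its four children.

At a matched leaf, $D=0$ by antisymmetry. At a blocked leaf, $Y$ and $\tilde Y$ vanish on the same entry, so again $D=0$. Only deep leaves remain, and Cauchy–Schwarz gives

$$
|D_{\rm root}|\le\sqrt{Q(Y)\,Q(\tilde Y)}.\tag{B2}
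$$

Let $\rho$ be the norm of $\psi_{j-1}$ on the block. If $\rho=0$, the block contributes no error. Otherwise $Y/\rho$ is feasible for the least-squares problem, so $Q(\tilde Y)\le Q(Y)/\rho^2$. Equation (B2) then gives $|D_{\rm root}|\le Q(Y)/\rho$.

Since $u$ is a unit vector, $|D_{\rm root}|$ is exactly the norm of $(1-\Pi_j)\psi_{j-1}$ on the block. In particular, it is at most $\rho$. Multiplying the two bounds yields

$$
|D_{\rm root}|^2\le Q(Y).\tag{B3}
$$

### 3. Sum over blocks

The rules that build the tree depend only on $\Lambda$, on $y+y'$ and on the number of disagreements. Its shape is therefore independent of $s$ and of the labels.

Sum Eq. (B3) over all $k_{<j}$ and all blocks. We may enlarge the sum over blocks to a sum over all $s$. At a fixed leaf, both $y$ and $y'$ then range over all of $\mathbb F_2^V$. Equation (B1) gives

$$
\|(1-\Pi_j)\psi_{j-1}\|^2\le2\sum_{\text{deep leaves}}\ \prod_{i\in\Lambda}\sum_k\left|c^{\sigma_i}_{i,k}c^{\sigma'_i}_{i,k}\right|,\tag{B4}
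$$

where $\sigma_i,\sigma'_i$ are the values chosen when $i$ was queried.

Group the deep leaves by their sequence $(i_1,\dots,i_r)$ of disagreements. This sequence determines $\Lambda$. At any other location of $\Lambda$, the two choices $\sigma_i=\sigma_i'$ sum to one by Eq. (2). At a disagreement, the two choices sum to $\beta_i$. The right-hand side of Eq. (B4) is thus

$$
2\sum_{(i_1,\dots,i_r)}\beta_{i_1}\cdots\beta_{i_r}.
$$

Given $i_1,\dots,i_{t-1}$, the next detector $v$ is determined, and it lies in the support of $b_j+b_{i_1}+\dots+b_{i_{t-1}}$. So $v$ is flipped by one of $j,i_1,\dots,i_{t-1}$, and that location cannot be $i_t$. The sum of $\beta_{i_t}$ over the possible next locations is therefore at most $\lambda$. Iterating proves Eq. (11). $\square$

## Appendix C: Proof of the bound on the logical error rate

### 1. Reduction to pairs of fault patterns

Include $w_0$ and the bit flips in an initial label $k_0$, with amplitude equal to the square root of its probability. Let $a(E)$ be the vector indexed by all labels whose entries are this amplitude times $\prod_ja_j(E_j)$. Put

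$$
\Psi(s,\ell)=\sum_{E:\ \partial E=s,\ o(E)=\ell}a(E).
$$

By Lemma 1, the outcome $(s,\ell)$ has probability $\|\Psi(s,\ell)\|^2$. Hence

$$
P_{\rm fail}=\sum_s\min_\ell\|\Psi(s,\ell)\|^2\le\sum_s\|\Psi(s,0)\otimes\Psi(s,1)\|.\tag{C1}
$$

The tensor product is a sum of terms $a(E)\otimes a(E')$. In each term, the set $L=E+E'$ flips the observable and no detector.

### 2. Strands

Let $L$ be any set of locations that flips no detector. At each detector, pair the members of $L$ that flip it in time order: the first with the second, the third with the fourth, and so on. Each location flips at most two detectors, so these pairings split $L$ into paths and cycles. We call these sets *strands*.

A strand flips no detector, and its pairings are the time-ordered pairings of its own elements. Call it *odd* if it flips the observable. An odd strand has at least $d_f$ elements.

Let $\mathcal S$ be the collection of all possible odd strands, and put $w(S)=\prod_{j\in S}\hat\beta_j$. To list a strand, choose a starting location and one of its at most two detectors. Each later location is a new one at the current detector, and we leave it through its other detector. Each such step has total weight at most $\hat\lambda$. Since $\hat\beta_j\le1$,

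$$
\sum_{S\in\mathcal S}w(S)\le\sum_{m\ge d_f}2n\,\hat\lambda^{m-1}=W.\tag{C2}
$$

Every $L$ occurring in Eq. (C1) has an odd strand. Inclusion–exclusion therefore gives

$$
1=\sum_{\emptyset\ne\mathcal F\subseteq\mathcal S}(-1)^{|\mathcal F|+1}\,\mathbf 1[\text{every member of }\mathcal F\text{ is a strand of }L].\tag{C3}
$$

Only families of disjoint sets contribute. Fix such a family, and let $R$ be its union.

The event in Eq. (C3) consists of the condition $L\supseteq R$ and of two conditions for each pair $i<i'$ of a member of $\mathcal F$ at a detector $v$:

- No location between $i$ and $i'$ that flips $v$ belongs to $L$.
- An even number of the locations before $i$ that flip $v$ belong to $L$.

These are linear equations over $\mathbb F_2$. The indicator is therefore $\mathbf 1[L\supseteq R]$ times a convex combination of characters $(-1)^{t\cdot L}$, with $t\in\mathbb F_2^n$.

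### 3. Norm of one family

For $\sigma\in\{0,1\}^R$, define

$$
\Psi_{t,\sigma}(s,\ell)=\sum_{\substack{E:\ \partial E=s,\ o(E)=\ell\\E|_R=\sigma}}(-1)^{t\cdot E}a(E).
$$

Insert Eq. (C3) into $\Psi(s,0)\otimes\Psi(s,1)$. The term belonging to $\mathcal F$ is, up to its sign, a convex combination over $t$ of

$$
\sum_\sigma\Psi_{t,\sigma}(s,0)\otimes\Psi_{t,\bar\sigma}(s,1),
$$

where $\bar\sigma$ is the bitwise complement of $\sigma$.

The character only changes the signs $\varepsilon_j$. Applying Eq. (B1) for each $k_0$ gives

$$
\sum_{s,\ell}\|\Psi_{t,\sigma}(s,\ell)\|^2=\prod_{j\in R}q_j^{\sigma_j}(1-q_j)^{1-\sigma_j}.
$$

Now apply Cauchy–Schwarz in $s$ and sum over $\sigma$. The family contributes at most $\prod_{j\in R}\hat\beta_j$ to Eq. (C1). By Eq. (C2),

$$
P_{\rm fail}\le\prod_{S\in\mathcal S}\big(1+w(S)\big)-1\le e^W-1.\qquad\square
$$

## Appendix D: Counting locations in the surface-code circuit

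An $X$ ancilla controls its CNOT gates, and a $Z$ ancilla is their target. Every round uses the same schedule, and all checks of one type use the same corner order. As correct extraction requires, an $X$ check and a $Z$ check visit their two shared qubits in the same relative order.

A $Z$ fault flips a detector exactly when it lies on the $X$ operator that the detector propagates through the circuit. For an $X$ check in two consecutive rounds, this operator has three parts.

1. **The two ancillas of the check.** Each has at most five locations: one after its first Hadamard gate and one after each CNOT. The channel after the second Hadamard gate acts only as a classical readout error. This gives 10 locations.
2. **Its data qubits.** Each carries $X$ for one period, between its two interactions with the check. A period contains at most four CNOT locations and one idle location. This gives 20 locations.
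3. **The neighboring $Z$ ancillas.** Each carries $X$ between its gates on the two shared qubits. In a Z- or N-shaped order, the four sides of a plaquette correspond to gate separations $1,1,2,2$. The four neighbors share four different sides with the check, and a weight-two neighbor contributes only one location. This gives 6 locations.

The total is 36, and boundary checks have fewer. Preparation and readout flips on the two ancillas add four. The first and last detectors involve only one ancilla and at most four data preparation or readout flips, so they also respect the bounds 36 and 40. Subtracting the smallest term in Eq. (6) gives the constants 35 and 39.

Every location flips at most two detectors. A data location flips one for each adjacent $X$ check. A location on an $X$ ancilla flips two consecutive detectors of its check. A location on a $Z$ ancilla flips a detector of each side that has exactly one corner already visited, and there are at most two such sides.

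Finally, each fault leaves at most two data errors, up to a stabilizer. A fault set that flips no detector leaves a final data error with trivial syndrome, because the detectors of one check sum to its final parity. If the set flips the observable, this error is a nontrivial logical operator. Hence $d_f\ge d/2$.

## References

[1] T. Tuloup and T. Ayral, *Computing logical error thresholds with the Pauli Frame Sparse Representation*, arXiv:2603.14670.

[2] S. Bravyi, M. Englbrecht, R. König and N. Peard, npj Quantum Inf. **4**, 55 (2018).

[3] Á. Márton and J. K. Asbóth, Quantum **7**, 1116 (2023).

[4] R. S. Bennink et al., Phys. Rev. A **95**, 062337 (2017).

[5] S. R. Garner et al., arXiv:2512.09189.

[6] J. Huang, Y. Chen, K. Liu, D. Lv and M. Qin, arXiv:2611.24044.

[7] J. Hines et al., arXiv:2603.18457.

[8] Y. Hou and G. S. Ravi, arXiv:2610.15975.

[9] M. Seksaria and A. Prabhakar, arXiv:2612.26838.

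[10] R. L. Mann and M. J. Bremner, Quantum **3**, 162 (2019).

[11] S. Tamiya and M. Koashi, *Proof of a positive coherent-error threshold for topological quantum codes*, arXiv:2609.20708.

[12] Z. Han, Y. Zhao, Y. Xu, Y. Wang and Z.-W. Liu, *Coherent error threshold for quantum LDPC codes*, arXiv:2609.20537.

[13] *Fault-tolerant single-shot quantum error correction under general local circuit noise*, arXiv:2612.22323; *Measurement order and the minimum number of syndrome extraction rounds*, arXiv:2612.31101.

[14] S. Bravyi, D. Gosset and Y. Liu, Phys. Rev. Lett. **128**, 220503 (2022).

[15] A. Moitra, J. ACM **66**(2), 10 (2019).

[16] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[17] I. Dumer, A. A. Kovalev and L. P. Pryadko, Phys. Rev. Lett. **115**, 050502 (2015).

[18] E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[19] K. H. Wan and A. Zapirain, arXiv:2609.18922; see also T. Chan, A. Strikis, Z. Sun and Z. Cai, arXiv:2609.17706.

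[20] K. Fujii and T. Morimae, New J. Phys. **19**, 033003 (2017).

[21] A. S. Darmawan, Y. Kolesnyk and R. Koenig, arXiv:2609.40279.

[22] Y. Tomita and K. M. Svore, Phys. Rev. A **90**, 062320 (2014).
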